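\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{Universality of the hyperbolic Borromean orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57M12, 57K32, 57R18}

\begin{abstract}
We prove that every hyperbolic orbifold with underlying space $S^3$ and singular set the Borromean rings is universal: Each closed orientable 3-manifold is the underlying space of one of its finite coverings. This answers a question of Sakuma for the Borromean family, where the answer was known when at least two of the three isotropy groups have even order.

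The coverings that we build are either unbranched or fully branched along each curve, and any link can be prescribed as part of their singular set. In particular, we obtain universal Kleinian groups with no elements of order two. The main tool is a way of performing Dehn surgery on a branched covering that works for arbitrary branching indices.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Alexander~\cite{Al20}, each closed orientable 3-manifold is a branched covering of $S^3$. Thurston~\cite{Th82} discovered that the branch set can be a link which is fixed in advance, and Hilden, Lozano and Montesinos~\cite{HLM83} showed that one can take the Borromean rings.

This statement acquires a geometric meaning when the branching indices are also controlled. A {\em labelled link} is a link $L\subset S^3$ with an integer $\ge 2$ attached to each component. It defines an orbifold with singular set $L$, whose isotropy groups are cyclic of the given orders. The orbifold is {\em universal} if every closed orientable 3-manifold $M$ is the underlying space of one of its finite orbifold coverings. When a universal orbifold is hyperbolic, say equal to $\mb{H}^3/\Gamma$, every $M$ has the form
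\[
M=\mb{H}^3/G
\]
for a subgroup $G<\Gamma$ of finite index, and $\Gamma$ is called a {\em universal group}.

We write $B_{m,n,p}$ for the orbifold given by the Borromean rings with labels $m,n,p$. It is hyperbolic exactly when $m,n,p\ge 3$ (see~\cite{HLM92}). The first universal group was found by Hilden, Lozano, Montesinos and Whitten~\cite{HLMW87}, who proved that $B_{4,4,4}$ is universal. Later examples include the hyperbolic 2-bridge links with a common label divisible by 12~\cite{HLM93}.

In 2009 Sakuma asked whether {\em every} hyperbolic orbifold with underlying space $S^3$ is universal. The question is recorded by Hilden, Lozano and Montesinos in~\cite{HLM10}. There they take up the Borromean family and prove that a hyperbolic $B_{m,n,p}$ is universal provided that two of its labels are even.

In this article we settle the question for the whole family.

\begin{mainthm}
\label{main1}
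The orbifold $B_{m,n,p}$ is universal if and only if it is hyperbolic, that is, if and only if $m,n,p\ge 3$.
\end{mainthm}

We deduce Theorem~\ref{main1} from a more precise result. The {\em doubled Borromean rings} are obtained by replacing each of the three rings with two parallel copies of linking number zero.

\begin{mainthm}
\label{main2}
Let $L\subset S^3$ be a labelled link which contains one of the following as a sublink:
\begin{enumerate}[\rm (a)]
\item The Borromean rings, with labels at least $3$.
\item The doubled Borromean rings, with arbitrary labels.
\end{enumerate}
Let $M$ be a closed connected oriented 3-manifold and let $\Lambda\subset M$ be a link. Then there is a branched covering $f:M\to S^3$, unbranched over $S^3-L$, such that the branching index of each component of $f^{-1}(L)$ is either $1$ or the label of its image. Moreover, $\Lambda$ is a union of components of $f^{-1}(L)$ of index $1$.
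\end{mainthm}

Thus all the links in Theorem~\ref{main2} define universal orbifolds. For the doubled Borromean rings with all labels equal to 2, universality is a theorem of Lozano and Montesinos~\cite{LM97}.

The universal groups mentioned above all contain rotations of order two. Theorem~\ref{main2} shows that torsion of any single odd order is enough.

\begin{maincor}
\label{main3}
For every $k\ge 3$ there is a cocompact lattice $\Gamma<{\rm PSL}_2(\mb{C})$, generated by three rotations of order $k$, with the following properties:
\begin{enumerate}[\rm (1)]
\item The order of every torsion element of $\Gamma$ divides $k$.
\item Every closed orientable 3-manifold is homeomorphic to $\mb{H}^3/G$ for a subgroup $G<\Gamma$ of finite index whose non-trivial point stabilizers all have order $k$.
\end{enumerate}
\end{maincor}

We do not answer Sakuma's question for arbitrary singular sets. For instance, our arguments do not apply to the Whitehead link or to the figure-eight knot.

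The proof of Theorem~\ref{main2} has two ingredients, which we now describe.

\subsection*{Surgery with prescribed branching}
The established route to universality, as in~\cite{HLMW87} and~\cite{B07}, starts from the simple 3-fold coverings of Hilden~\cite{Hi74} and Montesinos~\cite{Mo74} and modifies their branch sets. Those coverings have branching index two, so they cannot be used when all labels are odd.

We start instead from a surgery presentation of $M$. Suppose that a labelled link contains two parallel copies of an unknot, with linking number zero. Whatever their labels are, there is a covering branched over these two curves, with the prescribed indices, whose total space is a solid torus away from one sheet over their common neighborhood. Inserting this solid torus into another covering has the effect of a $0$-framed surgery (Proposition~\ref{surgery}). Coverings of a solid torus branched over two parallel curves are a standard device in the subject, see for example~\cite[Section 2]{B07}, where the meridian disk lifts to a disk. In our case it lifts to an annulus, as in Montesinos' description of surgery by double coverings~\cite{Mo75}.

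Every 3-manifold is obtained by $0$-framed surgery on a closed pure braid (Proposition~\ref{zero surgery}). So it is enough to find all closed pure braids inside the singular sets of orbifold coverings with underlying space $S^3$.

\subsection*{Links in the singular set}
We reach the pure braids in three steps. Grafting copies of $S^3$ along disks bounded by two of the Borromean rings produces a family of fully augmented links. From these, cyclic coverings over unknots produce links made of meridians of the binding and of curves on the pages of the trivial open book. Lastly, branching over the meridians adds 1-handles to $S^3$, and cancelling these handles by surgery lets a single curve travel through many pages. The outcome is an arc presentation of an arbitrary closed pure braid.

In each step we use only a few sheets of the covering, and arrange that the remaining ones contribute nothing but balls. This is why the values of the labels do not matter.

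\subsection*{Overview}
Section~\ref{preliminaries} fixes the terminology and states the facts about links that we need. Part~\ref{part:pages} contains the first two steps above: Grafting is the subject of Section~\ref{grafting}, and the links on pages are constructed in Section~\ref{pages}. Part~\ref{part:surgery} begins with the surgery construction in Section~\ref{twins}. We use it in Section~\ref{braids} to obtain the pure braids and again in Section~\ref{proofs}, where we prove Theorems~\ref{main1} and~\ref{main2} and Corollary~\ref{main3}. The two appendices contain the proofs of the facts about pure braids.

\section{Preliminaries}
\label{preliminaries}

Here we set up the language for coverings and open books, and we state two results on closed pure braids. All 3-manifolds are connected and oriented. Links are considered up to orientation preserving homeomorphism of the ambient manifold.

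\subsection{Admissible coverings}
We only use orbifold coverings of a special kind.

\begin{dfn}[Admissible Covering]
Let $L$ be a labelled link in a closed 3-manifold $N$. A branched covering $f:M\to N$ is {\em admissible} for $L$ if it is unbranched over $N-L$ and the branching index of each component of $f^{-1}(L)$ is either 1 or the label of its image. The components of index 1, each with the label of its image, form the {\em singular link} $L_f\subset M$.
\end{dfn}

Such a map is an orbifold covering $(M,L_f)\to(N,L)$. A covering which is admissible for a sublink of $L$ is admissible for $L$. If $g$ is admissible for a sublink $J$ of $L_f$, then $fg$ is admissible for $L$ and its singular link contains $J_g$.

\begin{dfn}[Visible Link]
A link $\Lambda\subset M$ is {\em visible from} the labelled link $L\subset S^3$ if it is a sublink of $L_f$ for some admissible covering $f:M\to S^3$.
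\end{dfn}

By the previous remarks, two operations preserve visibility from $L$. We can erase components, and we can replace a visible link $J\subset S^3$ with the singular link of any covering which is admissible for the labels that $J$ inherits. The conclusion of Theorem~\ref{main2} says that every link in every closed 3-manifold is visible from $L$.

\subsection{Open books}
\label{open books}
Let $P$ be a compact oriented surface with boundary. We denote by $N(P)$ the closed 3-manifold obtained from $P\times S^1$ by collapsing each circle $\{x\}\times S^1$ with $x\in\partial P$ to a point. The surfaces $P\times\{\theta\}$ are the {\em pages}, and their common boundary is the {\em binding}. For the unit disk $D$ we have $N(D)=S^3$, and the binding is an unknot $B$.

Fix points $q_1,\dots,q_r$ in counterclockwise order on the circle of radius $1/2$ in $D$. The curves $\{q_i\}\times S^1$ are meridians of $B$, which we call {\em verticals}. A covering $P\to D$ branched over the $q_i$ induces a covering $N(P)\to S^3$ branched over the verticals, with the same indices. It is unbranched along the binding.

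The {\em slit} of $q_i$ is the radial segment from $q_i$ to $\partial D$. For a non-empty subset $S\subset\{q_1,\dots,q_r\}$, consider the union of the radii joining the origin to the points of $S$, and let $a_S\subset D$ be the boundary of a thin regular neighborhood of it. The curve $a_S$ has one {\em finger} around each point of $S$. Oriented counterclockwise, it crosses the slits of these points once each, in their cyclic order, and it misses the other slits.

\begin{dfn}[Page Link]
A {\em page link} is the union of the $r$ verticals, for some $r$, and of finitely many curves $a_{S}\times\{\theta\}$ lying on distinct pages. The sets $S$ are arbitrary and may be repeated.
\end{dfn}

\subsection{Closed pure braids}
We need two ways of presenting links. The first is an arc presentation in the sense of Cromwell~\cite{Cr95}. The following lemma is a case of the well-known correspondence between arc presentations and braids. We include the argument in Appendix~\ref{appendix a}.

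\begin{lem}
\label{arc presentation}
Every closed pure braid is isotopic to a link that meets $B$ in finitely many points and has the following properties:
\begin{enumerate}[\rm (i)]
\item These points cut the link into arcs, each contained in a page, and different arcs lie in different pages.
\item Each component contains at least two of the points, and passes through them in their cyclic order on $B$.
\end{enumerate}
\end{lem}

The second is a surgery presentation. We recall a classical result.

\begin{thm}[{\cite{Ka79}, see also \cite[Theorem 5.7.14]{GS99}}]
\label{even}
Every closed oriented 3-manifold is obtained by surgery on a link in $S^3$ whose framings are even integers.
\end{thm}

We combine it with the next statement, which is proved in Appendix~\ref{appendix b}.

\begin{pro}
\label{zero surgery}
Let $J\subset S^3$ be a link with even framings. There is a closed pure braid $Q_0\sqcup Q_1$, with all components framed by $0$, such that surgery on $Q_1$ yields $S^3$ and turns $Q_0$ into the framed link $J$.
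\end{pro}

Surgery presentations on pure braids, with other framings, go back to Lickorish~\cite{Li62}. A similar passage from links to pure braids is used in~\cite{CFP09}. The fact that every closed orientable 3-manifold is a $0$-framed surgery on some link is proved in~\cite{Z26}.

\part{Links on the pages of an open book}
\label{part:pages}

\section{Grafting}
\label{grafting}

The aim of this section and of the next one is the following.

\begin{pro}
\label{page links}
If $L$ satisfies {\rm (a)} or {\rm (b)} of Theorem~\ref{main2}, then every page link is visible from $L$.
\end{pro}

We may assume that $L$ is equal to the sublink in (a) or (b). We begin with case (a).

\subsection{Tangles}
A {\em tangle} is a properly embedded 1-manifold in a ball, with four endpoints NW, NE, SW, SE. Closed components are allowed. We write $T+T'$ for the tangle obtained by placing $T$ to the left of $T'$, and $T*T'$ for the one obtained by placing $T$ above $T'$. The closure ${\rm Num}(T)$ joins NW to NE and SW to SE. The closure ${\rm Den}(T)$ joins NW to SW and NE to SE.

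Let $0$ and $\infty$ be the crossingless tangles made of two horizontal and two vertical arcs respectively. They are the units for $+$ and $*$. Let $V$ be the tangle $\infty$ together with a small unknotted {\em ring}, perpendicular to the projection sphere, that encircles both arcs. Let $H$ be the tangle $V$ rotated by a quarter turn.

In the link
\[
{\rm Den}(V*H)
\]
the arcs close up to a circle $z$ on the projection sphere. The ring $x$ of $V$ and the ring $y$ of $H$ surround two chords of $z$, one on each side of $z$, with interleaved endpoints. This is the usual picture of the Borromean rings as a fully augmented link. We denote the labels of $x,y,z$ by $m,n,p$.

Choose disjoint balls $\beta_V,\beta_H$ that meet the link in the two tangles. Let $\Delta_x\subset\beta_V$ and $\Delta_y\subset\beta_H$ be the flat disks bounded by the rings.

\subsection{Two substitutions}
Consider the rules
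\begin{equation}
\label{rules}
V\ \longrightarrow\ \underbrace{H*\dots*H}_{m-1},\qquad\qquad H\ \longrightarrow\ \underbrace{V+\dots+V}_{n-1}.
\end{equation}

\begin{lem}
\label{substitution}
Every link obtained from ${\rm Den}(V*H)$ by finitely many substitutions~\eqref{rules} is the singular link of an admissible covering $S^3\to S^3$. Its components on the projection sphere have label $p$.
\end{lem}

\begin{proof}
We argue by induction, starting from the identity map. We also prove that the curves on the projection sphere lie over $z$, and that each occurrence of $V$ or $H$ sits in a ball which is mapped homeomorphically onto $\beta_V$ or $\beta_H$.

Let $f$ be the covering constructed so far. Let $\beta$ be the ball of an occurrence of $V$, and let $\Delta\subset\beta$ be the lift of $\Delta_x$. Cutting the base $S^3$ along $\Delta_x$ gives a ball $X$ whose boundary consists of two copies of $\Delta_x$. The curves $y$ and $z$ meet $X$ in the tangle $H$, with the two upper endpoints on one copy of $\Delta_x$ and the two lower endpoints on the other.

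Cut the domain of $f$ along $\Delta$, and insert a stack of $m-1$ copies of $X$, each mapped to the base in the obvious way. The stack is a ball, so the new domain is again $S^3$. The new map is a branched covering with index $m$ along $\partial\Delta$, and no other branching has been added. Hence it is admissible. In its singular link the ring $\partial\Delta$ has disappeared, and the two vertical arcs have been replaced with $m-1$ stacked copies of $H$. Each of these lies in a homeomorphic copy of $\beta_H$.

The second rule is obtained in the same way from $\Delta_y$.
\end{proof}

\begin{lem}
\label{algebraic}
Suppose that $m,n\ge 3$. Let $T$ be a tangle built from copies of $V$ and $H$ using $+$ and $*$. Then ${\rm Num}(T)$ is visible, and its components on the projection sphere have label $p$.
\end{lem}

\begin{proof}
Let $\mc{T}_V$ be the set of tangles that can be obtained from $V$ by applying finitely many substitutions and then erasing some closed components. Define $\mc{T}_H$ similarly. By definition, a product of $m-1$ elements of $\mc{T}_H$ lies in $\mc{T}_V$, and a sum of $n-1$ elements of $\mc{T}_V$ lies in $\mc{T}_H$.

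Erasing the ring of $V$ shows that $\infty\in\mc{T}_V$. The tangle $\infty+\dots+\infty$ is $\infty$ together with some circles, so $\infty\in\mc{T}_H$ as well. In the same way, $0$ belongs to both sets. We can therefore fill up products with factors $\infty$, and sums with terms $0$. It follows that $\mc{T}_V=\mc{T}_H$. As $m-1$ and $n-1$ are at least 2, this set is closed under $+$ and $*$.

Let $T'$ be the tangle $T$ rotated by a quarter turn. It is also built from $V$ and $H$, so $T'\in\mc{T}_V$. By Lemma~\ref{substitution}, the link ${\rm Den}(T'*\infty)={\rm Num}(T)$ is visible.
\end{proof}

\subsection{The doubled rings}
To {\em double} one of the tangles or links above, we replace each curve on the projection sphere with two curves which are parallel on that sphere, and each ring with two parallel rings. The double of ${\rm Den}(V*H)$ is the link of case (b).

\begin{lem}
\label{doubled}
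In case {\rm (b)}, the double of ${\rm Num}(T)$ is visible for every $T$ as in Lemma~\ref{algebraic}.
\end{lem}

\begin{proof}
Let $m,m'$ be the labels of the two copies of $x$. At an occurrence of the doubled $V$, we perform the insertion of Lemma~\ref{substitution} along the disks of both rings. Then we erase the lifts of the two copies of $x$ that lie inside the inserted balls. This replaces the doubled $V$ with a product of $m+m'-2\ge 2$ doubled copies of $H$. The same applies to the two copies of $y$. The proof of Lemma~\ref{algebraic} now goes through with all tangles doubled.
\end{proof}

\section{Layers and switches}
\label{pages}

We now turn one family of the links given by Lemma~\ref{algebraic} into arbitrary page links. The only coverings used in this section are cyclic coverings over unknots.

\subsection{Layers}
Fix $r$, and let $a\subset D$ be the curve $a_S$ for $S=\{q_1,\dots,q_r\}$. A {\em switch} for a finger of $a\times\{\theta\}$ is the boundary of a small disk which is transverse to the page and cuts across the middle of that finger. The disk meets $a\times\{\theta\}$ in two points and misses the verticals.

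\begin{dfn}[Layer]
A {\em layer} consists of a curve $a\times\{\theta\}$ and one switch for each of its $r$ fingers. We denote by $C(r,s)$ the union of the $r$ verticals and of $s$ layers lying in disjoint ranges of pages.
\end{dfn}

Consider the link
\[
{\rm Num}\big((V*H)+\dots+(V*H)\big)
\]
with $r$ summands. The lower arcs of the summands form a circle. We take it as the binding $B$, and we take the two halves of the projection sphere as pages. The upper arcs form a curve on one of these pages, with $r$ fingers pointing toward $B$. The ring of each $V$ is a switch for the corresponding finger. The ring of each $H$ is a meridian of $B$ which crosses that page inside the tip of the finger, so it is a vertical. Hence this link is $B\cup C(r,1)$.

\begin{lem}
\label{many layers}
The link $C(r,s)$ is visible for all $r$ and $s$.
\end{lem}

\begin{proof}
We use two observations. First, suppose that $B$ is a component of a visible link and has label $k$. The $k$-fold cyclic covering over $B$ is admissible, and it is given by $(x,\theta)\mapsto(x,k\theta)$. It removes $B$ from the singular link, lifts each vertical to a vertical, and produces $k$ copies of each layer and of each curve on a page.

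Second, a curve $a\times\{\theta\}$ without switches cobounds with $B$ an annulus in its page. The annulus misses the verticals and the other layers. So, if $B$ is not part of the link, we can move this curve onto $B$ by an isotopy that fixes the other components.

{\bf Claim}. The link $C(r,3)$ is visible.

{\em Proof of the claim}. In case (a), Lemma~\ref{algebraic} shows that $B\cup C(r,1)$ is visible and that $B$ has label $p\ge 3$. The cyclic covering over $B$ gives $C(r,p)$.

In case (b), the double of $B\cup C(r,1)$ is visible by Lemma~\ref{doubled}. Keep both copies of $B$, and one copy of every other component. We regard the second copy of $B$ as a curve $a\times\{\theta\}$ on a new page. The cyclic covering over $B$ gives at least two layers and at least two curves without switches. Move one of the latter onto the binding, and take the cyclic covering once more. This gives at least four layers.\qed

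Suppose now that $C(r,s)$ is visible for some $s\ge 3$. Erase the switches of one layer, move its curve onto the binding, and take the cyclic covering. Whatever the label is, the result has at least $2(s-1)>s$ layers. The lemma follows by induction.
\end{proof}

\subsection{The proof of Proposition~\ref{page links}}
A page link with $r$ verticals and $s$ curves on pages is obtained from $C(r,s)$ by retracting some fingers and erasing all the switches. So it is enough to show that we can retract one finger, using up its switch and leaving everything else unchanged.

Let $c$ be the curve to which the finger belongs. Let $\Delta$ be the disk bounded by the switch, and let $k\ge 2$ be the label of the switch. The disk $\Delta$ misses all the other components. It cuts $c$ into two arcs, which we call the {\em tip} and the {\em body}. Both ends of the tip lie on one side of $\Delta$, and both ends of the body lie on the other side.

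The $k$-fold cyclic covering over the switch is a 3-sphere made of $k$ copies $X_0,\dots,X_{k-1}$ of the ball obtained by cutting $S^3$ along $\Delta$. With a suitable numbering, one lift of $c$ consists of the body in $X_0$ and the tip in $X_1$. Keep this lift and the lifts in $X_0$ of all the components disjoint from $\Delta$. Erase the rest.

The ball $X_1\cup\dots\cup X_{k-1}$ meets the remaining link in a single arc, the tip in $X_1$. This arc is parallel to a segment in the disk along which $X_1$ is attached to $X_0$. If we identify the ball with a thickening of $\Delta$, we see the original link with the switch removed and the tip replaced by a segment in $\Delta$. This is the required retraction.\qed

\part{Surgery and universality}
\label{part:surgery}

\section{Surgery on branched coverings}
\label{twins}

In this section we realize certain Dehn surgeries by admissible coverings. There is no assumption on the labels.

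\begin{dfn}[Twin Torus]
Let $J\subset S^3$ be a labelled link. A {\em twin torus} for $J$ is an unknotted solid torus $U=D^2\times S^1$ such that
\[
U\cap J=\{u,u'\}\times S^1
\]
for two interior points $u,u'\in D^2$, and such that the {\em longitudes} $\{{\rm pt}\}\times S^1\subset\partial U$ bound disks in the complementary solid torus.
\end{dfn}

\begin{pro}
\label{surgery}
Let $f:M\to S^3$ be admissible for $J$, and let $U_1,\dots,U_t$ be disjoint twin tori. For each $j$, let ${\tilde U}_j$ be a component of $f^{-1}(U_j)$ that is mapped homeomorphically onto $U_j$. Let $M'$ be obtained from $M$ by the Dehn surgeries on the ${\tilde U}_j$ whose slopes are the lifted longitudes. Then there is a covering $f':M'\to S^3$, admissible for $J$, which agrees with $f$ on $M-\bigcup_j{\tilde U}_j$.
\end{pro}

\begin{proof}
Consider one of the twin tori $U=D^2\times S^1$, with lift ${\tilde U}$ and complementary solid torus $U^c$. Let $k,k'$ be the labels of the two curves in $U$, and set $d:=k+k'-2$. Define a $k$-cycle and a $k'$-cycle on $\{1,\dots,d\}$ by
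\[
\sigma:=(1,\,2,\,3,\dots,k),\qquad\sigma':=(2,\,1,\,k+1,\dots,d).
\]
They generate a transitive group. If we apply first $\sigma$ and then $\sigma'$, the point $1$ is fixed and the points $2,\dots,d$ are permuted cyclically.

Let $A\to D^2$ be the covering of degree $d$ with monodromy $\sigma$ around $u$ and $\sigma'$ around $u'$. The surface $A$ is connected and
\[
\chi(A)=d-(k-1)-(k'-1)=0.
\]
Hence $A$ is an annulus. Its boundary circles $\partial_0A$ and $\partial_1A$ cover $\partial D^2$ with degrees $1$ and $d-1$.

Let $W\to U^c$ be the connected unbranched covering of degree $d-1$. The curve $\partial D^2\times\{{\rm pt}\}$ generates $\pi_1(U^c)$, while the longitudes are trivial in this group. So the induced covering of $\partial U$ is isomorphic to $\partial_1A\times S^1\to\partial U$. We use such an isomorphism to form
\[
Z:=(A\times S^1)\cup_{\partial_1A\times S^1}W.
\]
This is the solid torus $W$ with a collar attached, and its meridians are the curves $\{{\rm pt}\}\times S^1$.

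The two coverings fit together to a map $Z\to S^3$. In the interior of $Z$ it is a local homeomorphism, except along one curve of index $k$ over $\{u\}\times S^1$ and one curve of index $k'$ over $\{u'\}\times S^1$. It sends a collar of $\partial Z=\partial_0A\times S^1$ homeomorphically onto a collar of $\partial U$ in $U$. This is also how $f$ behaves on a collar of $\partial{\tilde U}$ in ${\tilde U}$.

We can therefore remove ${\tilde U}$ from $M$ and glue in $Z$ compatibly with the maps to $S^3$. The effect on $M$ is the required surgery. After doing this for all $j$, we obtain a map $f':M'\to S^3$ which is a local homeomorphism away from the old and new branch curves. As $M'$ is closed, $f'$ is a branched covering, and its indices are admissible.
\end{proof}

\section{Closed pure braids}
\label{braids}

Our first use of Proposition~\ref{surgery} is a passage from $S^3$ to $S^3$ through a connected sum of copies of $S^2\times S^1$.

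\begin{pro}
\label{pure braids}
For every closed pure braid $Q$ there is a page link $J$ such that $Q$ is visible from $J$, for every choice of labels on $J$.
\end{pro}

The proof occupies the rest of the section.

\subsection{The page link}
Put $Q$ in the position given by Lemma~\ref{arc presentation}. Let $b_1,\dots,b_t$ be its points on the binding. We write $b_{j'}$ for the point that follows $b_j$ on the same component, $\alpha_j$ for the arc of $Q$ from $b_j$ to $b_{j'}$, and $\theta_j$ for the page of $\alpha_j$.

We use $r=2t$ points $q_j^-,q_j^+\in D$, whose slits end just before and just after $b_j$. For each $j$ and each component $K$ of $Q$, set
\[
S_j:=\{q_j^+,q_{j'}^-\},\qquad S_K:=\{q_j^-,q_j^+\mid b_j\in K\}.
\]
Fix a small $\varepsilon>0$. The page link $J$ consists of the following curves:
\begin{itemize}
\item The $2t$ verticals.
\item For each $j$, the two curves $a_{S_j}\times\{\theta_j\pm\varepsilon\}$.
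\item For each $K$, one curve $a_{S_K}\times\{\theta_K\}$, where the $\theta_K$ are distinct and lie outside the intervals $[\theta_j-\varepsilon,\theta_j+\varepsilon]$.
\end{itemize}
A thin neighborhood $U_j$ of the annulus $a_{S_j}\times[\theta_j-\varepsilon,\theta_j+\varepsilon]$ is a twin torus for $J$. These tori are disjoint.

\subsection{Adding handles}
Fix any labels on $J$. We build a branched covering $P\to D$ from copies of $D$ cut along the slits. There is a {\em main sheet}, numbered $0$, there are sheets $1,\dots,t$, and there are some auxiliary sheets. Crossing a slit counterclockwise permutes the sheets by a single cycle, namely
\[
(0,\,j,\,\ast,\dots,\ast)\ \text{ at }q_j^+,\qquad (j,\,0,\,\ast,\dots,\ast)\ \text{ at }q_{j'}^-.
\]
The stars stand for auxiliary sheets, each of which appears in only one cycle. We take as many as are needed to make the length of the cycle equal to the label of the corresponding vertical. The induced covering $f:N(P)\to S^3$ is then admissible for $J$.

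Let us describe $P$. Choose disjoint thin half-disk neighborhoods of the slits, which we call {\em notches}. Over each notch there is one branched component, which is a disk. It is attached along one arc to each sheet in the cycle. Hence the two disks over the notches of $q_j^+$ and $q_{j'}^-$, their auxiliary sheets and the sheet $j$ together form a disk, which meets the rest of $P$ in two arcs. In other words, $P$ is the main sheet, with its notches removed, together with $t$ bands. The $j$-th band joins the notches of $q_j^+$ and $q_{j'}^-$.

Accordingly, $N(P)$ is obtained from $S^3$ by removing the $2t$ balls swept out by the notches and attaching $t$ tubes $S^2\times[0,1]$, one for each band. An arc on a page that runs once across a band can be isotoped in that page to the form $\{{\rm pt}\}\times[0,1]$.

Next we lift the curves. Start on the main sheet just before the slit of $q_j^+$ and follow $a_{S_j}$. We pass to the sheet $j$, and we return to the main sheet at the slit of $q_{j'}^-$. So $a_{S_j}\times\{\theta_j\}$ has a homeomorphic lift $c_j$, which is the core of a homeomorphic lift ${\tilde U}_j$ of $U_j$. The curve $c_j$ runs once through the $j$-th tube. The rest of it is an arc $\alpha_j'$ on the page $\theta_j$ of the main sheet, which joins the two ends of the tube.

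By property (ii) of Lemma~\ref{arc presentation}, the curve $a_{S_K}$ meets the slits in the order
\[
\dots,\ q_j^-,\ q_j^+,\ q_{j'}^-,\ q_{j'}^+,\ \dots
\]
Therefore $a_{S_K}\times\{\theta_K\}$ also has a homeomorphic lift $c_K$. For each $b_j\in K$, it crosses the main sheet from the notch of $q_j^-$ to the adjacent notch of $q_j^+$, and then it runs through the $j$-th tube. Each $c_K$ is a component of the singular link of $f$.

\subsection{Cancelling the handles}
By Proposition~\ref{surgery}, the link $\bigcup_Kc_K$ in the manifold obtained by surgery on the ${\tilde U}_j$ is visible from $J$. So the next lemma completes the proof of Proposition~\ref{pure braids}.

\begin{lem}
\label{cancel}
Integral surgery on the curves $c_j$ turns $N(P)$ into $S^3$, and it turns $\bigcup_Kc_K$ into $Q$.
\end{lem}

\begin{proof}
Let $X_j\subset N(P)$ be the union of the $j$-th tube and a thin neighborhood of $\alpha_j'$. It is a punctured $S^2\times S^1$ in which $c_j$ is an $S^1$ factor. Thus the surgery turns $X_j$ into a ball $X_j^*$. Let $Y_j\subset S^3$ be the ball formed by the same neighborhood of $\alpha_j'$ and the two notch balls at its ends. The complement of the $X_j$ in $N(P)$ is equal to the complement of the $Y_j$ in $S^3$. Extending this identification over the balls $X_j^*\cong Y_j$, we identify the surgered manifold with $S^3$.

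The link $\bigcup_Kc_K$ meets $X_j$ in a single arc $\{{\rm pt}\}\times[0,1]$ of the tube. Inside the tube, this arc is parallel to a segment of a framing curve of $c_j$. After the surgery, the framing curve bounds a disk. Across this disk the segment is parallel to the rest of the framing curve, which we may take on $\partial X_j$. So the arc is unknotted in $X_j^*$. An unknotted arc in a ball is determined by its endpoints, hence in $Y_j$ we can take it to run along $\alpha_j'$.

The resulting link in $S^3$ consists of the arcs $\alpha_j'$, on the pages $\theta_j$, joined by arcs that connect the adjacent notches of $q_j^-$ and $q_j^+$. Arcs in a disk are determined up to isotopy by their endpoints. So, after isotopies within the pages, each connecting arc lies in a thin ball around its two notches, and $\alpha_j'$ agrees with $\alpha_j$ outside these balls. Both our link and $Q$ meet each of these balls in one unknotted arc. Hence they are isotopic.
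\end{proof}

\section{The proof of Theorems 1 and 2}
\label{proofs}

We now assemble the pieces.

\subsection{The proof of Theorem~\ref{main2}}
By Propositions~\ref{page links} and~\ref{pure braids}, every closed pure braid is visible from $L$.

Use Theorem~\ref{even} to present $M$ by surgery on a link $J\subset S^3$ with even framings. Isotope $\Lambda$ off the surgery solid tori, so that it becomes a link in $S^3-J$, and give its components the framing $0$. Apply Proposition~\ref{zero surgery} to $J\cup\Lambda$. We obtain a closed pure braid $Q'\sqcup Q_\Lambda$ such that $0$-framed surgery on $Q'$ yields $M$ and turns $Q_\Lambda$ into $\Lambda$.

Replace each strand of $Q'$ with two strands that are parallel in the braid diagram. The result is again a closed pure braid $Q$, so it is visible from $L$, with some labels. Each component of $Q'$ is an unknot without self-crossings in the diagram. Therefore its two copies have linking number zero and lie in a twin torus for $Q$.

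Proposition~\ref{surgery}, applied to these tori and to the identity map of $S^3$, gives a covering $M\to S^3$ which is admissible for $Q$ and is the identity near $Q_\Lambda$. So $\Lambda\subset M$ is visible from $Q$, and hence from $L$.\qed

\subsection{The proof of Theorem~\ref{main1}}
If $m,n,p\ge 3$, then $B_{m,n,p}$ is universal by Theorem~\ref{main2}.

Suppose that one label is 2. By the symmetry of the Borromean rings, we may assume that it is the label of $x$. The double covering over $x$ has underlying space $S^3$ and singular link ${\rm Den}(H*H)$. This is a Hopf link with both components doubled. Its exterior is a graph manifold, made of two products of a pair of pants with a circle.

Let $M$ be the underlying space of a finite covering of $B_{2,n,p}$. Let $M'$ be the underlying space of a finite orbifold covering common to this one and to the double covering. Then $M'$ is a Dehn filling of a graph manifold, so its simplicial volume vanishes~\cite{So81}. Since $M'$ maps to $M$ with non-zero degree, the simplicial volume of $M$ vanishes too, and $M$ is not a hyperbolic manifold~\cite{Gr82}. Hence $B_{2,n,p}$ is not universal.\qed

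\subsection{The proof of Corollary~\ref{main3}}
Let $\Gamma$ be the orbifold fundamental group of $B_{k,k,k}$. The Borromean rings are a closed 3-braid, so $\Gamma$ is generated by three meridians, and these are rotations of order $k$. Every torsion element of $\Gamma$ fixes a point of $\mb{H}^3$, and the non-trivial point stabilizers are cyclic of order $k$. This proves (1). The coverings of Theorem~\ref{main2} are admissible, so every component of their singular links has label $k$. This proves (2).\qed

\appendix

\section{Arc presentations of pure braids}
\label{appendix a}

\begin{proof}[Proof of Lemma~\ref{arc presentation}]
Identify a tubular neighborhood of $B$ with $B\times\mb{C}$, in such a way that the pages are the sets on which the argument of the second coordinate is constant. We draw the closed braid in this neighborhood as the graph of a periodic motion of points in $\mb{C}$.

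Let the points start on a short arc of the unit circle. A {\em jump} is a motion in which one point goes radially to $0$ and comes back to the arc along another radius, while the other points stay still. If one of two neighboring points jumps just past the other, we get the corresponding Artin generator or its inverse, depending on which of the two moves. A jump that passes no other point does not change the braid.

Hence every pure braid is realized by a sequence of jumps. By adding jumps of the second kind, we can assume that every point jumps at least twice and ends at its initial position. After a small perturbation, no radius is occupied during two different stays, where the first and last stay of a point count as one.

The closed braid meets $B=B\times\{0\}$ once for each jump. Between two consecutive jumps of a point, its strand lies in a single page. This gives (i). Each component projects homeomorphically onto $B$, which gives (ii).
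\end{proof}

\section{Zero framed surgery on pure braids}
\label{appendix b}

We use the following form of handle cancellation (see~\cite[Sections 5.1 and 5.4]{GS99}). Let $K,K'$ be oriented components of a framed link, with framings $e,e'$, and join them by a band that respects the orientations. Let $\Delta$ be a thin disk that contains the core of the band and is perpendicular to the band along it. Then $\Delta$ meets each of $K$ and $K'$ in one point. Give $\partial\Delta$ the framing $0$. Surgery on $\partial\Delta\cup K'$ yields $S^3$. It replaces $K$ with the band sum of $K$ and $K'$, with framing
\[
e+e'+2\,{\rm lk}(K,K'),
\]
and it leaves the other components unchanged.

\begin{proof}[Proof of Proposition~\ref{zero surgery}]
We divide the proof into three steps.

{\bf Step 1}. We write $J$ as a band sum of the components of a closed pure braid.

By Alexander's theorem~\cite{Al23}, the link $J$ is the closure of a braid $\beta$. For a component $K\subset J$, let $e_K$ be its framing, $s_K$ the number of its strands, and $w_K$ the signed number of its self-crossings. The strands of $K$ are permuted by an $s_K$-cycle, so $w_K\equiv s_K-1\pmod 2$. A positive and a negative Markov stabilization on $K$ together increase $s_K$ and preserve $w_K$. We may thus assume that
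\[
|w_K-e_K|\le s_K-1
\]
for every $K$.

After a conjugation, the strands of each $K$ form a block of consecutive strands, and $\beta$ induces the same permutation as
\[
\delta:=\prod_{i\in I}\sigma_i^{\varepsilon_i}.
\]
Here the $\sigma_i$ are the Artin generators, taken in increasing order, and $I$ is the set of those $i$ for which $i$ and $i+1$ lie in the same block. The signs $\varepsilon_i=\pm1$ are free. There are $s_K-1$ of them in the block of $K$. Since $e_K$ is even, we can choose them with sum $w_K-e_K$.

The braid $\gamma:=\beta\delta^{-1}$ is pure. Denote the components of its closure by $K_1,K_2,\dots$. As $\beta=\gamma\delta$, the link $J$ is obtained from this closure by joining $K_i$ to $K_{i+1}$ with a half-twisted band for each $i\in I$. The bands lie at different heights. Counting the crossings of $\gamma$ within the block of $K$, we get
\begin{equation}
\label{framing}
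2\sum_{i<j}{\rm lk}(K_i,K_j)=w_K-\sum_i\varepsilon_i=e_K,
\end{equation}
where both sums range over that block.

{\bf Step 2}. We realize the band sums by surgery.

For $i\in I$, let $\Delta_i$ be the thin disk perpendicular to the $i$-th band, and set $d_i:=\partial\Delta_i$. Give all the $K_i$ and $d_i$ the framing $0$. Let $Q_0$ consist of the first $K_i$ of each block. Let $Q_1$ consist of the remaining $K_i$ and all the $d_i$.

Cancel the pairs $d_i\cup K_{i+1}$ in increasing order of $i$. This shows that surgery on $Q_1$ yields $S^3$ and turns $Q_0$ into $J$. By~\eqref{framing}, each component $K$ receives the framing $e_K$.

{\bf Step 3}. We check that $Q_0\cup Q_1$ is a closed pure braid.

Let the strands run vertically downward at the heights of the bands. Like the band, the disk $\Delta_i$ makes a half twist, and it is horizontal at its two ends. So the projection of $d_i$ to a horizontal plane is a figure eight, with one lobe around $K_i$ and one around $K_{i+1}$. As the strands are vertical, we can change the heights of the points of $d_i$ freely within a thin slab, as long as the upper point over the crossing of the figure eight stays above the lower one.

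Starting from the upper point, let $d_i$ descend along both lobes, and close it up with a short, almost vertical, ascending arc. In the braid diagram this arc has exactly one crossing, which is with $d_i$ itself. So Alexander's move~\cite{Al23} applies: We replace the arc with a descending arc that goes once around the braid axis, over or under the whole diagram according to that crossing. The ascending arcs lie at different heights, so these moves do not interfere with one another.

We obtain a closed braid in which every component goes around the axis exactly once, that is, a closed pure braid.
\end{proof}

\end{document}
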